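# Orbital Currents in a Strongly Repulsive Fermionic Flux Ladder: From the Lifshitz Cusp to an Ising Singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The orbital current of a two-leg Fermi–Hubbard ladder in a synthetic gauge field has a cusp at the Lifshitz transition between metals with two and four Fermi points. Mean-field theory describes this cusp when the repulsion $U$ does not exceed the inter-leg hopping $\Omega$. Here we treat repulsion far beyond that range in the limit of large $\Omega$, using upper and lower bounds valid in the thermodynamic limit. At any flux below $\pi$ we obtain the current in closed form, uniformly in $U$. At flux $\pi$ and every filling $1/2<n<1$, we prove that a transition occurs at finite $U/\Omega$ to a metal with two Fermi points and staggered rung order. At small hole density $x=1-n$, we find the exact scaling form of the current across its singularity. For $U/\Omega\ll 1/x$ it is the Lifshitz cusp. For $U/\Omega\gg x^{-2}\ln^2x$ it is the transverse magnetization of the quantum Ising chain. The susceptibility of this limiting curve diverges logarithmically, and the distance of the critical flux from $\pi$ scales as $x^3$ instead of $x^2$.

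## I. Introduction

Raman coupling of two internal states turns a one-dimensional lattice Fermi gas into a two-leg ladder threaded by a magnetic flux [1]. Its orbital current is a gauge-invariant ground-state observable that responds to changes in the number of Fermi points [2].

Huang, Tezuka, and Cazalilla [3] studied this current at large inter-leg hopping. Their density-matrix renormalization-group (DMRG) data show that the cusp at the Lifshitz transition survives strong repulsion, and a renormalized band structure reproduces the data for $U\lesssim\Omega$. That mean-field theory misses the saturation of the current at large $U$. The authors also left open how interactions change the singularity, and whether the four Fermi-point phase is stable. Later analyses of Lifshitz transitions in flux ladders concern free fermions or invoke the same renormalization [4,5]. Other studies of interacting ladders address the enhancement of the current [6]. To our knowledge, the singularity in the interacting metal has not been determined.

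In this article we determine it in two controlled regimes. In the first, we prove that the mean-field cusp is asymptotically exact, even for $U\gg\Omega$. In the second, we prove that mean-field theory gives both the wrong singularity and the wrong critical flux. We also prove that sufficiently strong, finite repulsion destroys the four Fermi-point phase at flux $\pi$.

Several ingredients have precedents. Field theory predicts an Ising transition when a second subband opens in a quantum wire [7], and Ising criticality occurs in the paired regime of attractive flux ladders [8]. A correlated-hopping model similar to ours was derived for bosons in Ref. [9]. Spin chains describe strongly repulsive one-dimensional gases [10], and this was proved for dilute continuum fermions with repulsive potentials in Ref. [11]. Ref. [12] gives other mechanisms for itinerant polarization. The new difficulty here is that the effective interaction is a correlated hopping, which vanishes on a suitably delocalized pair of holes. It acts as a hard core only because other holes are present. We control this many-body effect with a Hardy inequality.

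Section II defines the model, Sec. III derives the results, and Sec. IV discusses their scope. The technical estimates are proved in the Appendices.

## II. Model and Orbital Current

We consider an open ladder of $L$ rungs in the symmetric gauge,

$$
H=-t\sum_m\left[e^{i\phi/2}c^\dagger_{m\uparrow}c_{m+1\uparrow}+e^{-i\phi/2}c^\dagger_{m\downarrow}c_{m+1\downarrow}+\mathrm{H.c.}\right]-\frac\Omega2\sum_m\left[c^\dagger_{m\uparrow}c_{m\downarrow}+\mathrm{H.c.}\right]+U\sum_m n_{m\uparrow}n_{m\downarrow},
$$

with $U\ge0$ and fixed particle number $\mathcal N=nL$, $0<n<1$. Introduce $a_m=(c_{m\uparrow}+c_{m\downarrow})/\sqrt2$ and $b_m=i(c_{m\uparrow}-c_{m\downarrow})/\sqrt2$. Then

$$
H+\frac\Omega2\mathcal N=-\tau(K_a+K_b)+\lambda\sum_m(b_m^\dagger A_m+\mathrm{H.c.})+\sum_m D_m b_m^\dagger b_m, \tag{1}
$$

where

$$
\tau=t\cos\tfrac\phi2,\qquad \lambda=t\sin\tfrac\phi2,\qquad A_m=a_{m+1}-a_{m-1},\qquad D_m=\Omega+Ua_m^\dagger a_m .
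$$

Here $K_a=\sum_m(a_m^\dagger a_{m+1}+\mathrm{H.c.})$, and $K_b$ is defined in the same way. Operators outside the ladder are zero.

The limit $L\to\infty$ is always taken first. We treat $\tau$ and $\lambda$ as independent parameters of modulus at most $2t$. The ground-state energy per rung, $e$, is concave in them. The orbital current density $J$ is any limit point of the ground-state value of $-\langle\partial H/\partial\phi\rangle/L$, so that

$$
J=\frac\lambda2\,\partial_\tau e-\frac\tau2\,\partial_\lambda e . \tag{2}
$$

At a kink of $e$, the derivatives are understood as supergradients. The orbital susceptibility is $\chi=\partial J/\partial\phi$.

To pass from energies to currents we use a standard fact: if concave functions converge pointwise to a differentiable function, their supergradients converge to its gradient.

## III. Interaction Effects

### A. Limit of large inter-leg hopping

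Eliminating the $b$ fermions gives

$$
H_{\rm eff}=-\tau K_a-\lambda^2\sum_m A_m^\dagger D_m^{-1}A_m. \tag{3}
$$

We pass to holes, $d_m=(-1)^ma_m^\dagger$, with occupation $h_m=d_m^\dagger d_m$ and density $x=1-n$. Define

$$
\kappa=\frac{\lambda^2}{\Omega+U},\qquad g=1+\frac U\Omega,\qquad B_m=d_{m+1}-d_{m-1}.
$$

In the bulk, $A_m^\dagger A_m=2-B_m^\dagger B_m$. Up to boundary terms, $H_{\rm eff}$ therefore equals $-2\kappa(n+gx)L+\mathcal H$, with

$$
\mathcal H=-\tau K+\kappa(Q+gR),\qquad Q=\sum_m(1-h_m)B_m^\dagger B_m,\qquad R=\sum_m h_mB_m^\dagger B_m, \tag{4}
$$

and $K=\sum_m(d_m^\dagger d_{m+1}+\mathrm{H.c.})$. Let $f$ be the ground-state energy density of $\mathcal H$ at hole density $x$. It is even in $\tau$.

**Result 1.** *For $t/\Omega$ below an absolute constant,*

$$
e=-\frac{\Omega n}2-2\kappa(n+gx)+f+O\!\left(\frac{t^2|\tau|}{\Omega^2}+\frac{t^4}{\Omega^3}\right), \tag{5}
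$$

*uniformly in $U$ and $n$. For fixed $n$ and fixed $0\le\phi<\pi$, as $t/\Omega\to0$ and uniformly in $U$,*

$$
J=-\frac t\pi\sin\frac\phi2\,\sin\pi n+\frac{t^2}2\sin\phi\left(2n-\frac{\sin2\pi n}\pi\right)\Lambda+o\!\left(\frac{t^2}\Omega\right),\qquad \Lambda=\frac{1-n}\Omega+\frac n{\Omega+U}. \tag{6}
$$

Equation (5) is proved in Appendix A. For Eq. (6), note that the second term of Eq. (3) is a local perturbation of relative size $t/\Omega$, uniformly in $U$. Translation-averaged ground states therefore converge locally to the Fermi sea, which is the unique translation-invariant minimizer of $-K_a$ at filling $n$. In that state $\langle a_m^\dagger A_m\rangle=0$, and Wick's theorem gives

$$
e=-\frac{\Omega n}2-\frac{2\tau}\pi\sin\pi n-\lambda^2\Lambda\left(2n-\frac{\sin2\pi n}{\pi}\right)+o(t^2/\Omega).
$$

Subtract the first two terms and divide by $t^2/\Omega$. The resulting concave function converges along any sequence on which $\Omega\Lambda$ converges. We may thus differentiate, and Eq. (2) gives Eq. (6).

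To the same order, the mean-field theory of Ref. [3] replaces $\Lambda$ by $1/(\Omega+nU)$. The two agree to first order in $U/\Omega$. At large $U$ the mean-field term vanishes, whereas the exact one saturates at $\Lambda=(1-n)/\Omega$.

### B. Interaction-induced transition at flux $\pi$

From now on $0<x<1/2$. If all holes occupy one sublattice, $R$ vanishes and $Q$ describes free fermions. Their energy density, chemical potential, and pressure are

$$
f_1=2x-\frac{\sin2\pi x}\pi,\qquad \mu=2-2\cos2\pi x,\qquad P=\mu x-f_1 . \tag{7}
$$

We have $0<P<1$. At small $x$, $\mu\simeq4\pi^2x^2$ and $P\simeq8\pi^2x^3/3$.

Place $N$ holes at $m_1<\dots<m_N$, and let $S$ count the odd gaps $m_{j+1}-m_j$. Each odd gap is a domain wall between the two sublattices.

Suppose that holes could never be adjacent. An even gap could then shrink to two sites, but an odd gap only to three. Each domain wall would remove one site from the available length and cost energy $P$. The following inequality makes this picture rigorous at finite $g$.

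**Domain-wall bound.** *For $0<\delta\le1$, set*

$$
\gamma=\frac{\sqrt\mu}{10},\qquad \rho=1+\frac{4\mu}P+\frac1{2\gamma}\ln\frac{\pi^2\mu}{\delta P},\qquad W=\frac g{4\rho^2}.
$$

*If $W\ge32$, then for all $L$ and $N$,*

$$
Q+gR\ \ge\ \mu N-PL+(1-\delta)PS-\mathcal E-9 . \tag{8}
$$

*This holds with either $\mathcal E=8S/W$ or $\mathcal E=144\mu^{3/2}N/W$.*

The proof is in Appendix B. At $\phi=\pi$ we have $\tau=0$, and $F(g)=f/\kappa$ depends only on $g$ and $x$. Let $f_2=2x-(2/\pi)\sin\pi x$ be the value of $F$ in the four Fermi-point sea at $U=0$. Since $f_2=2f_1(x/2)$, strict convexity gives $f_2<f_1$.

**Result 2.** *Let $\phi=\pi$ and $1/2<n<1$, and take $\Omega/t\to\infty$ at fixed $U/\Omega$. There is a critical interaction $U_c$ such that $F<f_1$ for $U<U_c$ and $F=f_1$ for $U\ge U_c$. It obeys*

$$
\frac1x\left(\frac{f_1}{f_2}-1\right)\le\frac{U_c}\Omega\le g_0,\qquad g_0=\frac{128\rho^2}P\bigg|_{\delta=1/2}. \tag{9}
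$$

*For $U>U_c$, every translation-invariant ground state has $\langle h_mh_{m'}\rangle=0$ for all odd $m-m'$.*

*Proof.* Because $R\ge0$, the function $F$ is continuous and nondecreasing. The one-sublattice Fermi sea gives $F\le f_1$. At $g=g_0$ we have $W=32/P$, and the first form of Eq. (8) gives

$$
Q+g_0R\ge\mu N-PL+\tfrac14PS-9. \tag{10}
$$

Hence $F(g_0)=f_1$. Define $g_c=1+U_c/\Omega$ as the smallest $g$ with $F(g)=f_1$. The four Fermi-point sea has $\langle Q\rangle/L=nf_2$ and $\langle R\rangle/L=xf_2$. Therefore $F\le(1+xU/\Omega)f_2$, which proves the lower bound in Eq. (9).

Now take a translation-invariant minimizer at $g>g_c$. Its density of $R$ must vanish, since otherwise its energy at $g_c$ would be below $f_1$. Its energy density at $g_0$ is then also $f_1$. Applying Eq. (10) to a window of length $L$ shows that $\langle S\rangle$ stays bounded as $L\to\infty$. If an odd gap of any length had positive probability, $\langle S\rangle$ would grow linearly. So no odd gap occurs. Appendix A shows that the limiting ground states of the ladder are such minimizers. ∎

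The limiting energy is thus nonanalytic at $U_c$. Above $U_c$ there is long-range order:

$$
\Big\langle\Big(\sum_m(-1)^mh_m\Big)^2\Big\rangle=\Big\langle\Big(\sum_mh_m\Big)^2\Big\rangle\ge x^2L^2 .
$$

In this limit $c^\dagger_{m\uparrow}c_{m\downarrow}+\mathrm{H.c.}=1-h_m$, so the order is a staggering of the rung kinetic energy. The two one-sublattice Fermi seas are ground states. Each has a single pair of Fermi points, $\pm\pi x$, in the folded zone. By contrast, the translation-invariant mean-field bands have four Fermi points at $\phi=\pi$ for every $U$.

### C. Singularity of the orbital current

We next vary the flux near $\pi$ and write $u=(\pi-\phi)/\Delta$.

**Result 3.** *Let $x\to0$ at fixed real $u$. In both regimes below,*

$$
\frac J{tx}\longrightarrow-\mathcal M(u). \tag{11}
$$

*(a) If $xU/\Omega\to0$ and $gt^2/(\Omega^2x^3)\to0$, then*

$$
\Delta=\frac{2\pi^2x^2\,t}{\Omega+U},\qquad \mathcal M(u)=\operatorname{sgn}(u)\min(|u|,1). \tag{12}
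$$

*(b) If $gx^2/\ln^2x\to\infty$ and $gt^2/(\Omega^2x^4)\to0$, then*

$$
\Delta=\frac{4\pi^2x^3\,t}{3(\Omega+U)},\qquad \mathcal M(u)=\frac1\pi\int_0^\pi\frac{(u+\cos k)\,dk}{\sqrt{1+u^2+2u\cos k}}. \tag{13}
$$

*Proof of (a).* Write

$$
\mathcal H=-\tau K+\kappa\sum_mB_m^\dagger B_m+\kappa(g-1)R,\qquad \tau=v\pi^2\kappa x^2,
$$

with $v$ bounded. Dropping $R$ gives a lower bound on $f$, namely the energy $f_{\rm free}$ of holes with dispersion $-2\tau\cos q+4\kappa\sin^2q$.

These holes fill states within $O(x)$ of $q=0$ and $q=\pi$. In their Fermi sea, Wick's theorem gives $\langle R\rangle/L\le x\langle B_m^\dagger B_m\rangle=O(x^4)$. Hence $f-f_{\rm free}=O(\kappa x^4U/\Omega)=o(\kappa x^3)$. Assigning densities $x(1\pm y)/2$ to the two valleys, we find

$$
\frac f{\pi^2\kappa x^3}\longrightarrow\min_{|y|\le1}\left(\tfrac13+y^2-2vy\right). \tag{14}
$$

The derivative of the right side is $-2\mathcal M(v)$.

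The error in Eq. (5) is $o(\kappa x^3)$, so concavity at fixed $\lambda$ gives $\partial_\tau e=-2x[\mathcal M(v)+o(1)]$. At the physical flux, $v\to u$ and $\lambda/t\to1$. The last term of Eq. (2) is $O(\tau)=o(tx)$. This proves Eq. (11).

*Proof of (b).* Give hole $j$ the pseudo-spin $\sigma_j^z=(-1)^{m_j}$. For a state $\psi$, let $\zeta(\sigma)$ be the norm of its component with pseudo-spin configuration $\sigma$. Then

$$
\langle S\rangle_\psi=\tfrac12\sum_j\langle1-\sigma^z_j\sigma^z_{j+1}\rangle_\zeta .
$$

Moving hole $j$ by one site is an operator of norm at most one that flips only $\sigma_j^z$. The Cauchy–Schwarz inequality therefore gives $|\langle K\rangle_\psi|\le2\sum_j\langle\sigma^x_j\rangle_\zeta$.

For $\tau\ge0$, it follows that $\kappa PS-\tau K$ is bounded below by the ground-state energy of

$$
H_I=\frac{\kappa P}2\Big[\sum_j(1-\sigma_j^z\sigma_{j+1}^z)-v\sum_j\sigma_j^x\Big],\qquad v=\frac{4\tau}{\kappa P}. \tag{15}
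$$

This is the transverse-field Ising chain. Its energy per spin is $(\kappa P/2)[1-I(v)]$, where [13]

$$
I(v)=\frac1\pi\int_0^\pi\sqrt{1+v^2+2v\cos k}\,dk .
$$

Now use the second form of Eq. (8) with $\delta=x$. Here $\rho=O(x^{-1}|\ln x|)$, so $W\to\infty$, while $\mu^{3/2}/P$ stays bounded. Together with the trial state of Appendix C, this gives, for bounded $v$,

$$
-O\!\left(x+\frac{\ln^2x}{gx^2}\right)\ \le\ \frac{f-\kappa f_1}{x\kappa P/2}-[1-I(v)]\ \le\ O(x^{3/8}). \tag{16}
$$

The error in Eq. (5) is $o(\kappa x^4)$. The function $I$ is even and continuously differentiable, with $I'=\mathcal M$. Concavity again gives $\partial_\tau e=-2x[\mathcal M(v)+o(1)]$, and Eq. (11) follows as in (a). ∎

Equation (12) is the mean-field cusp, with a step in the susceptibility. At $U=0$ its position agrees with the free-fermion result [5].

Equation (13) is qualitatively different. Its slope is

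$$
\mathcal M'(u)=\frac1\pi\int_0^\pi\frac{\sin^2k\,dk}{(1+u^2+2u\cos k)^{3/2}},
$$

so near $\phi_c=\pi-\Delta$ the susceptibility of the limiting curve is

$$
\chi\simeq\frac{3(\Omega+U)}{4\pi^3x^2}\,\ln\frac\Delta{|\phi-\phi_c|}. \tag{17}
$$

The current at $\phi_c$ is only $2/\pi$ of its plateau value. The distance $\pi-\phi_c$ is smaller than the mean-field prediction by the factor $2x/3$.

## IV. Summary, Discussion, and Outlook

We have extended the theory of the orbital current at large inter-leg hopping beyond $U\lesssim\Omega$. Away from $\phi=\pi$, Eq. (6) holds for all repulsive interactions. Near $\phi=\pi$ and at small doping, the range of validity of the Lifshitz cusp is larger than previously known and extends to $U/\Omega\ll1/x$. At stronger repulsion, the sublattice occupied by each hole becomes an Ising spin. The pressure of the hole gas provides the exchange, and the deviation of the flux from $\pi$ provides the transverse field.

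These results are asymptotic in $\Omega/t$. They make no quantitative claim at the experimental value $\Omega=4.28t$ used in Ref. [3]. Result 3 concerns the limiting curve. At nonzero $x$, coupling to the gapless density mode could modify the singularity [14] within a window that is narrow compared with $\Delta$.

Three questions remain open. First, we have not treated the interval between regimes (a) and (b). Second, the bounds on $U_c/\Omega$ are far apart: at small $x$ they behave as $3/x$ and $O(x^{-5}\ln^2x)$. At $n=3/4$ the lower bound gives $U_c>10\,\Omega$, well above the range in which mean-field theory was validated. Third, our estimates do not decide whether weak interactions open a small gap in the four Fermi-point phase.

## Appendix A: Elimination of the upper band

Write $H'=H+\Omega\mathcal N/2$. The symbol $C$ denotes absolute constants.

**Lower bound.** The energy density of $H_{\rm eff}$ is convex in $n$, and its local terms conserve particle number. It therefore differs from its values at $n=0$ and $n=1$ by at most $C(|\tau|+t^2/\Omega)$ times $n$ and $1-n$, respectively. Hence it has a supporting line of slope $\mu_0$ with $|\mu_0|\le C(|\tau|+t^2/\Omega)$.

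Set $\eta_0=2|\tau|+|\mu_0|\le\Omega/2$ and $\tilde D_m=D_m-\eta_0$. This operator commutes with $b_m$ and $A_m$. Completing the square gives

$$
\tilde D_mb_m^\dagger b_m+\lambda(b_m^\dagger A_m+\mathrm{H.c.})\ge-\lambda^2A_m^\dagger\tilde D_m^{-1}A_m .
$$

Use $-\tau K_b-\mu_0\mathcal N_b\ge-\eta_0\mathcal N_b$, together with $\|A_m\|^2\le2$ and $\tilde D_m^{-1}-D_m^{-1}\le2\eta_0/\Omega^2$. We obtain

$$
H'-\mu_0\mathcal N\ge H_{\rm eff}-\mu_0\mathcal N_a-\frac{4\eta_0\lambda^2}{\Omega^2}L. \tag{A1}
$$

This proves the lower bound in Eq. (5).

**Upper bound.** We use a Schrieffer–Wolff rotation [15] chosen so that no error term grows with $U$. Let $\Pi_m$ project on states with no $b$ fermion at $m\pm1$. Define

$$
Y=\lambda\sum_m\Pi_mD_m^{-1}b_m^\dagger A_m,\qquad Z=Y-Y^\dagger .
$$

Let $H_0$ be the last term of Eq. (1), and let $V$ be the term proportional to $\lambda$. Then, exactly,

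$$
[H_0,Z]=V'\equiv\lambda\sum_m\Pi_m(b_m^\dagger A_m+\mathrm{H.c.}).
$$

The local terms of $Z$ and $V'$ are $O(t/\Omega)$ and $O(t)$, uniformly in $U$.

Take the trial state $e^{-Z}\psi$, where $\psi$ is a ground state of $H_{\rm eff}$ with no $b$ fermions. In the commutator expansion of $\langle\psi|e^ZH'e^{-Z}|\psi\rangle$, all terms that change the parity of $\mathcal N_b$ vanish. The leading terms are

$$
\big\langle-\tau K_a+[Z,V]-\tfrac12[Z,V']\big\rangle=\langle H_{\rm eff}\rangle .
$$

The Taylor remainders are bounded by the norms of $\tau\,\mathrm{ad}_Z^2(K_a+K_b)$, $\mathrm{ad}_Z^3V$, and $\mathrm{ad}_Z^3V'$. By locality, their sum is at most $CL(t^2|\tau|/\Omega^2+t^4/\Omega^3)$. This proves Eq. (5).

Finally, a ground state of $H$ has $\Omega\langle\mathcal N_b\rangle\le CtL$. Combine this with Eq. (A1) and the upper bound at $\tau=0$. As $\Omega/t\to\infty$ at fixed $g$, every local limit of translation-averaged ground states has no $b$ fermions and minimizes $Q+gR$ at hole density $x$.

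## Appendix B: Proof of the domain-wall bound

Set $m_0=0$ and $m_{N+1}=L+1$. Define the gaps $r_j=m_{j+1}-m_j$ and their parities $s_j=r_j\bmod2$. Thus $S=\sum_{j=1}^{N-1}s_j$.

### 1. Cost of adjacent holes

With $p_m=d_md_{m+1}$, we have

$$
\langle R\rangle=\sum_m\|(p_m+p_{m-1})\psi\|^2 .
$$

For a configuration $\mathcal Y$ of $N-2$ holes, let $\alpha_m=|\langle\mathcal Y|p_m|\psi\rangle|$. This vanishes for $m\in\mathcal Y\cup\{0\}$, and

$$
\langle R\rangle\ge\sum_{\mathcal Y}\sum_m(\alpha_m-\alpha_{m-1})^2 .
$$

Hardy's inequality [16] states that $\sum_{k\ge1}(\alpha_k-\alpha_{k-1})^2\ge\sum_{k\ge1}\alpha_k^2/(4k^2)$ when $\alpha_0=0$. Applying it on each interval between consecutive points of $\mathcal Y\cup\{0,L+1\}$ gives

$$
R\ge\sum_{j=1}^{N-1}\frac{\mathbf 1[r_j=1]}{4r_{j-1}^2}. \tag{B1}
$$

In the same variables, $Q=\sum_{j=1}^NQ_j$ with

$$
Q_j=2-\mathbf 1[r_{j-1}=1]-\mathbf 1[r_j=1]-T_j-T_j^\dagger. \tag{B2}
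$$

Here $T_j$ sends $(r_{j-1},r_j)$ to $(r_{j-1}+2,r_j-2)$ if $r_j\ge3$, and gives zero otherwise. No fermionic sign occurs, because the skipped site is empty.

Since $T_j+T_j^\dagger\le\mathbf 1[r_j\ge3]+\mathbf 1[r_{j-1}\ge3]$, each $Q_j$ is nonnegative. Both $Q$ and the right side of Eq. (B1) conserve every $s_j$, so we fix these parities.

### 2. Bound for one segment

Consider $N'\ge1$ mobile holes between two fixed holes a distance $\ell$ apart. Let $Q'$ be the sum of their $Q_j$. Among the gaps of this segment, let $S'$ be odd, $N_1$ equal to one, and $N_3$ equal to three. We claim that, for $W\ge32$,

$$
Q'+WN_1\ge\mu N'-P\ell+PS'-\mathcal E', \tag{B3}
$$

with either $\mathcal E'=8S'/W$ or $\mathcal E'=144\mu^{3/2}N'/W$.

Squeeze the gaps to $y_j=\max(\lfloor r_j/2\rfloor,1)$, as is done for constrained chains [17]. Their sum $M$ satisfies

$$
2M=\ell-S'+2N_1 . \tag{B4}
$$

Interpret the $y_j$ as the gaps of $N'$ free fermions on sites $1,\dots,M-1$. Their Hamiltonian is $G=\sum_k\omega_k\nu_k$, where $\omega_k=2-2\cos(\pi k/M)$ and $\nu_k$ are the mode occupations. Monotonicity of the dispersion gives

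$$
\sum_k(\mu-\omega_k)_+\le\frac M\pi\int_0^\pi(\mu-2+2\cos q)_+\,dq=2PM .
$$

Therefore

$$
\mathcal D\equiv G-\mu N'+2PM\ge\sum_{\omega_k>\mu}(\omega_k-\mu)\nu_k\ge0. \tag{B5}
$$

Following the square-root marginal argument of Ref. [18], define the normalized state

$$
\Phi(y)=\Big(\sum_{r\mapsto y}|\psi(r)|^2\Big)^{1/2}
$$

on the direct sum over $M$. There are two kinds of hops.

* Hops in which no gap changes between one and three map injectively from the preimage of $y$ into the preimage of its shifted configuration. By Cauchy–Schwarz, their total amplitude is at most the corresponding hopping amplitude in $\Phi$.
* Every other hop connects a configuration $r$ having some gap equal to three with a configuration $r'$ in which that gap equals one. For these we use $2|\psi(r)\psi(r')|\le\eta|\psi(r)|^2+\eta^{-1}|\psi(r')|^2$.

Each gap borders at most two mobile holes. Hence

$$
\langle Q'\rangle\ge\langle G\rangle_\Phi-(2+2/\eta)\langle N_1\rangle-2\eta\langle N_3\rangle .
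$$

Choose $\eta=4/W$, and use Eq. (B4) and $2+2P\le W/2$. This gives

$$
\langle Q'+WN_1\rangle-\mu N'+P\ell-PS'\ge\langle\mathcal D\rangle_\Phi-\frac8W\langle N_3\rangle. \tag{B6}
$$

Since $N_3\le S'$, the first form of Eq. (B3) follows.

For the second form, bound $N_3$ by the number of gaps with $y_j=1$. Let $\xi_X$ be the free-fermion operators, with $\xi_0=\xi_M=0$, and set $\nabla_X=\xi_{X+1}-\xi_X$. The expected number of such gaps is

$$
\|\nabla_0\Phi\|^2+\|\nabla_{M-1}\Phi\|^2+\sum_{X=1}^{M-2}\|\xi_X\nabla_X\Phi\|^2 .
$$

Split $\nabla_X=\nabla_X^<+\nabla_X^>$ into modes with $\omega_k\le2\mu$ and $\omega_k>2\mu$. There are at most $M\sqrt{2\mu}/2$ low modes. Each contributes at most $2\omega_k/M$ to $\|\nabla_X^<\|^2$, so $\|\nabla_X^<\|^2\le3\mu^{3/2}$. For the high modes, Eq. (B5) gives

$$
\sum_X\|\nabla_X^>\Phi\|^2=\sum_{\omega_k>2\mu}\omega_k\langle\nu_k\rangle\le2\langle\mathcal D\rangle .
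$$

Since $\xi_X$ anticommutes with $\nabla_X^<$, it follows that

$$
\langle N_3\rangle\le6\mu^{3/2}(N'+2)+4\langle\mathcal D\rangle\le18\mu^{3/2}N'+4\langle\mathcal D\rangle .
$$

Inserting this into Eq. (B6) with $W\ge32$ proves the second form.

### 3. Treatment of long gaps

The potential in Eq. (B1) is weak next to a long gap. We cut the chain at such gaps and pay for the cuts with the pressure.

Let $\mathcal A=\{k:0\le k\le N-2,\ s_{k+1}=1\}$, so that $|\mathcal A|=S$. Define

$$
\vartheta(r)=\frac\pi2\min\big(1,e^{\gamma(r-\rho)}\big),\qquad w_\Gamma=\prod_{k\in\Gamma}\sin\vartheta(r_k)\prod_{k\in\mathcal A\setminus\Gamma}\cos\vartheta(r_k),
$$

for $\Gamma\subset\mathcal A$. Then $\sum_\Gamma w_\Gamma^2=1$.

We estimate the usual localization error [19]. A hop from $r$ to $r'$ has its amplitude multiplied by

$$
\sum_\Gamma w_\Gamma(r)w_\Gamma(r')=\prod_{k\in\mathcal A}\cos\Delta\vartheta_k\ge1-\tfrac12\sum_{k\in\mathcal A}(\Delta\vartheta_k)^2 .
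$$

At most four hops from a given configuration change $r_k$. Since $\gamma\le1/5$, each has $|\Delta\vartheta_k|\le2.5\gamma\,\vartheta(r_k)$. Using $\vartheta\le(\pi/2)\sin\vartheta$, we obtain

$$
\langle Q\rangle\ge\sum_\Gamma\langle w_\Gamma\psi|Q|w_\Gamma\psi\rangle-\mu\sum_{k\in\mathcal A}\langle\sin^2\vartheta(r_k)\rangle. \tag{B7}
$$

Diagonal operators incur no localization error.

For each $\Gamma$, drop the nonnegative terms $Q_j$ with $j=1$, $j=N$, or $j\in\{k,k+1,k+2\}$ for some $k\in\Gamma$. This fixes at most $3|\Gamma|+2$ holes. It freezes gaps $0$ and $N$, and gaps $k$ and $k+1$ for each $k\in\Gamma$. The mobile holes form independent segments.

An unfrozen gap with $r_j=1$ has $j-1\in\mathcal A\setminus\Gamma$. On the support of $w_\Gamma$ this forces $r_{j-1}<\rho$. Equation (B1) therefore supplies at least $g/(4\rho^2)=W$ for each such gap, and Eq. (B3) applies to every segment.

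Now sum over segments. Relative to $\mu N-P(L+1)+PS$, each fixed hole costs $\mu$, and each frozen gap gains at least $P(r_j-s_j)\ge0$. Keeping the gain only for $k\in\Gamma$ and using Eq. (B7), we find

$$
\langle Q+gR\rangle\ge\mu N-PL+PS-\mathcal E-(P+2\mu)+\sum_{k\in\mathcal A}\big\langle\sin^2\vartheta(r_k)\,[P(r_k-1)-4\mu]\big\rangle .
$$

The last bracket is at least $-4\mu$, and it is negative only for $r_k<1+4\mu/P$. In that range, the definition of $\rho$ gives $\sin^2\vartheta\le\delta P/(4\mu)$. The last sum is thus at least $-\delta PS$. Since $P+2\mu\le9$, Eq. (8) follows. ∎

## Appendix C: Trial state in the Ising regime

We prove the upper bound in Eq. (16) for bounded $v\ge0$. Put $N=\lceil x^{-3/2}\rceil$ holes in a box of length $\ell=\lfloor N/x\rfloor$. Independent copies of this box, supplemented by empty sites, give a state of density $x$. Thus $f\le xE_{\rm box}/N$.

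**Pseudo-spin state.** Remove the two end fields from Eq. (15), which changes the energy by $O(\kappa P)$. In the variables $s_j$, the chain becomes

$$
\kappa PS-2\tau\sum_{j=2}^{N-1}\varsigma_{j-1}\varsigma_j ,
$$

where $\varsigma_j$ flips $s_j$. After a Jordan–Wigner transformation this is quadratic, and the $s_j$ are the occupation numbers. Its ground state has nonnegative amplitudes, and Wick's theorem gives $\operatorname{Var}S\le N$.

Project this state on $S\le S_*=\lceil\langle S\rangle+N^{3/4}\rceil$, and call the normalized result $\zeta(s)$. By Chebyshev's inequality, the projection changes the state by $O(N^{-1/4})$ in norm. Hence

$$
\kappa PS_*-2\tau\sum_j\langle\varsigma_{j-1}\varsigma_j\rangle_\zeta\le\frac{N\kappa P}2\left[1-I(v)+O(N^{-1/4})\right]. \tag{C1}
$$

**Hole state.** Set $M=\lfloor(\ell-S_*)/2\rfloor$. Let $\Phi(X)\ge0$ be the free-fermion ground state on $1\le X_1<\dots<X_N\le M-1$, extended by zero. Its momenta are $q_k=\pi k/M$, $k=1,\dots,N$. Define

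$$
\Psi=\zeta(s)\Phi(X),\qquad m_j=2X_j+\sum_{i<j}s_i .
$$

The map $(s,X)\mapsto m$ is injective, and all holes lie in $[2,\ell-2]$. No two holes are adjacent, so $R\Psi=0$.

A hop by two sites changes one $X_j$ by one at fixed $s$. Therefore

$$
\langle Q\rangle=\sum_{k=1}^N\omega_k\le2Mf_1(N/2M)+O(x^2).
$$

The derivative of $\ell'f_1(N/\ell')$ with respect to $\ell'$ is $-P(N/\ell')$. For $\ell'$ between $2M$ and $N/x$, this equals $-P[1+O(x)]$. It follows that

$$
\langle Q\rangle\le\frac{Nf_1}x+PS_*+O(NPx^{1/2}). \tag{C2}
$$

Moving hole $j$ one site to the right, for $2\le j\le N-1$, flips $s_{j-1}$ and $s_j$. It also shifts $X$ by

$$
\mathbf z=s_{j-1}\mathbf e_j+(s_{j-1}+s_j-1)\sum_{i>j}\mathbf e_i\in\{0,\pm1\}^N .
$$

We show below that every such shift satisfies

$$
\sum_X\Phi(X)\Phi(X+\mathbf z)\ge1-2\sum_kq_k^2=1-O(x^{1/2}). \tag{C3}
$$

All amplitudes are nonnegative, so

$$
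\langle K\rangle\ge2[1-O(x^{1/2})]\sum_j\langle\varsigma_{j-1}\varsigma_j\rangle_\zeta .
$$

Together with Eqs. (C1) and (C2), this proves the upper bound in Eq. (16).

**Proof of Eq. (C3).** Let $\mathcal F$ be the continuum Slater determinant with the same momenta. Normalize it on $0<X_1<\dots<X_N<M$ and extend it by zero. Let $\bar{\mathcal F}$ equal $\Phi(X)$ on the unit cube centered at each lattice point $X$.

The one-particle overlap matrix between these two determinants is diagonal, with entries $\sin(q_k/2)/(q_k/2)\ge1-q_k^2/24$. Hence

$$
\|\mathcal F-\bar{\mathcal F}\|^2\le\frac1{12}\sum_kq_k^2 .
$$

With $\theta_i=\pi X_i/M$, the determinant factorizes as

$$
\mathcal F\propto\prod_i\sin\theta_i\prod_{i<k}\sin\frac{\theta_k-\theta_i}2\,\sin\frac{\theta_k+\theta_i}2 .
$$

Thus $-\operatorname{Hess}\ln\mathcal F$ is a nonnegative combination of matrices $\boldsymbol\beta\boldsymbol\beta^T$, with $\boldsymbol\beta=\mathbf e_i$ or $\mathbf e_k\pm\mathbf e_i$. For each of these vectors, $(\mathbf z\cdot\boldsymbol\beta)^2\le2|\boldsymbol\beta|^2$. Since $\mathcal F$ vanishes on the boundary, integration by parts gives

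$$
2\|\mathbf z\cdot\nabla\mathcal F\|^2=-\int\mathcal F^2(\mathbf z\cdot\nabla)^2\ln\mathcal F\le-2\int\mathcal F^2\,\nabla^2\ln\mathcal F=4\sum_kq_k^2 .
$$

Consequently,

$$
\|\Phi(\cdot+\mathbf z)-\Phi\|\le2\|\mathcal F-\bar{\mathcal F}\|+\|\mathbf z\cdot\nabla\mathcal F\|\le2\Big(\sum_kq_k^2\Big)^{1/2},
$$

which is equivalent to Eq. (C3). ∎
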